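\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\large\textbf{Critical moments of the edge lengths in stationary random graphs on $\mathbb{Z}$ with random directions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Give the vertices of $\mathbb{Z}$ i.i.d.\ numbers of stubs with distribution $F$, and direct each stub by a fair coin. For the stepwise pairing of Deijfen and Meester, we find the critical moment exponent of the shortest edge at a vertex, for every $F$ with finite mean $\mu$. If $1-F(x)\sim ax^{-2}$, the exponent is $(1+\sqrt{1+2a/\mu})/4$, and for heavier power laws the length has a stretched exponential tail. In particular, the theorem of Deijfen and Meester that this length has infinite mean fails for some heavy-tailed $F$, while under finite variance it holds already for the moment of order $1/2$. We also show that, for every $F\neq\delta_0$ and every stationary pairing rule, the longest edge at a vertex has infinite mean and the total edge length has infinite moment of order $2/3$. Both exponents are best possible.
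\end{abstract}

\section{Introduction}

A standard way to build a network with a given degree distribution $F$ is to equip the vertices with random numbers of stubs and join these in pairs. When the vertices have positions in space, one would like the resulting edges to be short. Since the degrees in many networks follow power laws, it is of particular interest to know how the edge lengths depend on the tail of $F$.

Deijfen and Meester (2006) introduced this problem for stationary graphs on $\mathbb{Z}$. In their setting, each stub is independently turned into a right-arrow or a left-arrow, with equal probabilities, and an edge consists of two arrows facing each other. If no directions are imposed, there is a stationary simple graph with finite mean total edge length per vertex exactly when $F$ has finite variance; see Deijfen and Jonasson (2006). Here we keep the random directions and ask which moments of the edge lengths are finite. Throughout, $D$ has distribution $F$, we assume $P(D\geq1)>0$, and we write $\mu=\E[D]$ and $G(x)=P(D>x)$ for real $x$.

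\subsection{Stepwise pairing}

The algorithm of Deijfen and Meester, called Stepwise Pairing with Random Directions (SPRD), joins in step $n=1,2,\ldots$ as many facing arrows at distance $n$ as are still available. Their Theorem 4.1 states that, if $\mu<\infty$, then the shortest edge going to the right from a vertex has infinite mean. (We use the numbering of the arXiv version.)

In Section 4 we replace this statement by a formula for the critical moment, valid for all $F$ with finite mean. Let $h$ solve
\begin{equation}\label{eq:h}
h''(x)=\frac{2}{\mu}\,G(2x)\,h(x),\qquad h(0)=0,\quad h'(0)=1,
\end{equation}
and put
\begin{equation}\label{eq:theta}
\theta=\liminf_{x\to\infty}\frac{\log h(x)}{2\log x}\in[1/2,\infty].
\end{equation}
Then the moments of order below $\theta$ are finite and those of order above $\theta$ are infinite. If $\E[D^{7/4}]<\infty$, an integral test decides the moment of order $\theta$ as well. We also show that the tail of the length is of order $n^{-1/2}$ if and only if $F$ has finite variance, and we give two-sided tail bounds for power laws with infinite variance.

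It can happen that $\theta>1$, and even that $\theta=\infty$. Thus the theorem just quoted is not true in its stated generality. A short proof of this, and the location of the gap in the original argument, are given in Section 2.

The edge length is a first passage time of a so-called perturbed random walk. For the maximum of a centered walk of this type, it is known that the perturbations compete with the walk when their tail is of order $x^{-2}$, and dominate when it is a heavier power; see Hitczenko and Weso{\l}owski (2011), Wang (2014) and Iksanov and Pilipenko (2014). These are limit theorems for the typical maximum, whereas we need the small probability that the maximum stays bounded. Alsmeyer et al.\ (2015) observed that very heavy perturbations can make moments of the passage time finite, and they list a criterion for such moments as an open problem. Our results give a criterion for the walks arising in the present model.

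\subsection{Arbitrary pairing rules}

Let $T$ be the total length of the edges at the origin, and $N$ the length of the longest of them, under some stationary rule for pairing the arrows. Theorem 5.1 of Deijfen and Meester gives $\E[T]=\infty$ if $F$ has finite mean, and $\E[N]=\infty$ if $F$ has bounded support. They conjectured that independent directions always force infinite mean edge length. For matchings of fair coins or of two Poisson processes on the line, where all degrees equal one, the length is known to have infinite moment of order $1/2$; see Liggett (2002), Holroyd and Peres (2005) and Holroyd et al.\ (2009).

In Section 5 we prove that $\E[N]=\E[T^{2/3}]=\infty$ with no moment assumption on $F$, and we use Section 4 to show that neither exponent can be lowered. The conjecture is therefore true for the longest edge at a vertex, and false for the shortest.

\section{The SPRD-algorithm as a killed random walk}

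In Sections 2--4 we assume that $\mu<\infty$. The letters $c$ and $C$ denote positive finite constants, which may depend on $F$ and may change from line to line, and $u\asymp v$ means $cv\leq u\leq Cv$.

Let vertex $i$ carry left-arrows $l_{i,1},\ldots,l_{i,L_i}$ and right-arrows $r_{i,1},\ldots,r_{i,R_i}$, which the algorithm uses in this order. Put $D_i=L_i+R_i$ and $\Delta_i=R_i-L_i$. We drop the index for a generic copy. Given $D=d$, the variable $\Delta$ is a sum of $d$ independent signs. Hence $\E[\Delta]=0$, $\E[\Delta^2]=\mu$ and, for $d\geq 1$ and $k>0$,
\begin{equation}\label{eq:hoeff}
\E[e^{\lambda\Delta}\,|\,D=d]\leq e^{\lambda^2d/2},\qquad
P(\Delta\geq k\,|\,D=d)\leq e^{-k^2/(2d)}.
\end{equation}
Since $L<x$ is equivalent to $D<2x+\Delta$, it follows that
\begin{equation}\label{eq:jump}
P(|\Delta|=k,\ L<x)\leq2\exp\Big(-\frac{k^2}{4x+2k}\Big),\qquad k,x\geq1.
\end{equation}

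For an integer $x\geq1$, write $P_x$ when the walk $W_n=x+\Delta_1+\cdots+\Delta_n$ starts at $x$, and define
$$
\tau=\min\{n\geq1:L_n\geq W_{n-1}\},\quad
\sigma_r=\min\{n\geq0:W_n\geq r\},\quad
M=\max_{n<\tau}W_n.
$$
We regard $\tau$ as a killing time. We have $W_n\geq1$ for $n<\tau$, so $\tau<\infty$ almost surely. Also, $\{M\geq r\}=\{\sigma_r<\tau\}$, and the probability of this event is non-decreasing in $x$.

\begin{lemma}\label{lem:bracket}
Given the arrows at the origin, with $R_0\geq j$, the length $N_j$ of the edge formed by $r_{0,j}$ has the law of $\tau$ under $P_j$.
\end{lemma}

\noindent\textbf{Proof:} We use the nested structure noted by Deijfen and Meester, which goes back to Meshalkin (1959). List all arrows from left to right, writing at vertex $i$ first $l_{i,1},\ldots,l_{i,L_i}$ as closing brackets and then $r_{i,R_i},\ldots,r_{i,1}$ as opening brackets. When two arrows are joined, no free arrow lies between them in the list, since a free arrow at an intermediate vertex would have been used in an earlier step. By induction, the arrows between them have been joined among themselves, so the two are matching brackets. Conversely, matching brackets at distance $n$ cannot both be free after step $n$, so they get joined. Finally, read the list from $r_{0,j}$ onwards. As long as $r_{0,j}$ is open, $W_{n-1}$ brackets are open on arrival at vertex $n$, and all of them are closed there exactly when $L_n\geq W_{n-1}$.\done

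From now on $N_j$ denotes a variable with this law, for every $j\geq1$. The left-arrows behave in the same way. Given $D_0\geq1$, the shortest of all edges at the origin has a tail of the same order as that of $N_1$, because all arrows point right with positive probability.

Two further estimates will be needed. The first is the classical bound
\begin{equation}\label{eq:green}
\sum_{n\geq0}P_x(W_n=y,\ \tau>n)\leq Cy,\qquad x,y\geq1;
\end{equation}
compare Spitzer (1976, Section 19). To see it, split a positive path from $x$ to $y$ at the first visit to its minimum $m\in\{1,\ldots,y\}$. The first parts have total probability at most 1. By time reversal, the total weight of the second parts is the expected number of weak ascending ladder points at height $y-m$, which is at most $1/P(\Delta>0)$.

The second estimate says that a surviving walk cannot climb quickly.

\begin{lemma}\label{lem:fast}
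If $\max\{64,2x\}\leq r\leq(8\mu n)^{2/3}$, then
$$
P_x(\sigma_r\leq n,\ \sigma_r<\tau)\leq\exp\Big(-\frac{r^2}{32\mu n}\Big).
$$
\end{lemma}

\noindent\textbf{Proof:} Put $\lambda=r/(8\mu n)$, so that $\lambda\leq r^{-1/2}\leq1/8$. By (\ref{eq:hoeff}), the conditional expectation of $e^{\lambda\Delta}\mathbf{1}\{L<r\}$ given $D=d$ is at most $e^{\lambda^2d/2}\leq1+2\lambda^2d$ if $d\leq4r$. If $d>4r$, then $L<r$ forces $\Delta>d/2$, and the conditional expectation is at most $e^{\lambda d-d/8}\leq1$. Hence
$$
Z_k=\prod_{i=1}^k e^{\lambda\Delta_i-2\mu\lambda^2}\mathbf{1}\{L_i<r\}
$$
is a non-negative supermartingale with $Z_0=1$. On the event in the lemma, $Z_{\sigma_r}\geq\exp(\lambda r/2-2\mu\lambda^2n)=\exp(r^2/(32\mu n))$. The maximal inequality completes the proof.\done

This is already enough to show that all moments of $N_1$ can be finite.

\begin{prop}\label{prop:counter}
Suppose that $G(x)\geq cx^{-\alpha}$ for large $x$, where $1<\alpha<2$, and put $\nu=(2-\alpha)/(2+\alpha)$. Then, for each $j$, we have $P(N_j>n)\leq\exp(-cn^{\nu})$ for large $n$.
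\end{prop}

\noindent\textbf{Proof:} Take $r=n^{2/(2+\alpha)}$, so that $r^2/n=nr^{-\alpha}=n^\nu$. If $\tau>n$, then either $\sigma_r\leq n<\tau$, or $L_k<r$ for all $k\leq n$. Since $P(L\geq r)\geq G(2r)/2$, Lemma \ref{lem:fast} gives, for large $n$,
$$
P_j(\tau>n)\leq e^{-r^2/(32\mu n)}+e^{-nG(2r)/2},
$$
and the claim follows.\done

The proposition contradicts Theorem 4.1 of Deijfen and Meester. The proof of their Lemma 4.1 uses that the process $S_n=\sum_{i=1}^n(L_i-R_{i-1})$ is symmetric. Each single $S_n$ is symmetric, but in general the process is not. A vertex of large degree $d$ causes an upward jump of about $d/2$ which is almost undone in the next step, and there are no corresponding downward spikes.

\section{Connections to a differential equation}

At a high level $x$, the walk has variance $\mu$ per step and is killed with probability roughly $G(2x)$. This suggests that the solution of (\ref{eq:h}) is almost harmonic, and hence that $P_x(M\geq r)$ is about $h(x)/h(r)$. We make this precise with Lyapunov functions, as is customary for passage times; see e.g.\ Aspandiiarov et al.\ (1996). Some care is needed, since no regularity is assumed of $G$.

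For a bounded measurable $p\geq0$ on $[0,\infty)$, let $f_p$ be the solution of $f''=pf$ with $f(0)=0$ and $f'(0)=1$. First derivatives are always understood to be locally absolutely continuous, and relations for second derivatives hold almost everywhere. The function $f_p$ is convex and increasing, and $f_p(x)\geq x$. With $q(x)=2G(2x)/\mu$ we have $h=f_q$. The following comparison facts are standard.

\begin{lemma}\label{lem:ode}
\begin{itemize}
\item[\rm(i)] For $x>0$, $|\log(f_p(x)/f_{\tilde p}(x))|\leq\int_0^\infty y|p(y)-\tilde p(y)|\,dy$.
\item[\rm(ii)] For $x>0$, $f_p'(x)/f_p(x)\leq2/x+\sup_{[x/2,x]}\sqrt p$.
\item[\rm(iii)] Let $x_0>0$ and let $\varphi,\varphi'>0$ on $[x_0,\infty)$. If $\varphi''\geq p\varphi$ there, then $f_p\leq C\varphi$ there. If instead $\varphi''\leq p\varphi$, then $f_p\geq c\varphi$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof:} (i) With $f=f_p$ and $g=f_{\tilde p}$, we have $(f'g-fg')'=(p-\tilde p)fg$. By convexity, $f(y)g(y)\leq(y/x)^2f(x)g(x)$ for $y\leq x$. Hence $|(\log f/g)'(x)|\leq x^{-2}\int_0^xy^2|p-\tilde p|\,dy$. Integrate this, using that $f/g\to1$ at 0.

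(ii) Let $b$ denote the supremum. On $(x/2,x]$, the function $u=f_p'/f_p$ satisfies $u'\leq b^2-u^2$, while $v(y)=b+1/(y-x/2)$ satisfies $v'\geq b^2-v^2$. Thus $(v-u)'\geq-(v+u)(v-u)$. As $v-u$ is positive near $x/2$, it remains positive.

(iii) Let $u=C\varphi-f_p$ in the first case and $u=f_p-c\varphi$ in the second, with the constant chosen so that $u(x_0),u'(x_0)>0$. Since $u''\geq pu$, the function $u$ is convex and increasing as long as it is positive, so it stays positive.\done

Define $\varepsilon(x)=\E[D\min\{1,\sqrt{D/x}\}]$ for $x>0$. This function is bounded by $\mu$, decreases to 0, and satisfies $\varepsilon(y)\geq\varepsilon(x)/2$ for $y\leq2x$. For a constant $A$ to be fixed below, put
$$
q_\pm(x)=\frac2\mu\big(1+A\varepsilon(x)\big)^{\pm1}\,G\big(2x\mp4x^{3/4}\big),\qquad f_\pm=f_{q_\pm}.
$$
Finite mean implies $q_\pm(x)=o(1/x)$, so Lemma \ref{lem:ode}(ii) gives
\begin{equation}\label{eq:growth}
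f_\pm'(x)/f_\pm(x)=o(x^{-1/2}),\qquad f_\pm(x)=e^{o(\sqrt x)}.
\end{equation}
The transition operator of the killed walk, and its version without long jumps, are
$$
Kf(x)=\E[f(x+\Delta);\,L<x],\qquad
K^\circ f(x)=\E[f(x+\Delta);\,L<x,\ |\Delta|<x^{3/4}].
$$

\begin{lemma}\label{lem:step}
The constant $A$ can be chosen so that, for all integers $x\geq1$,
$$
Kf_-(x)\leq f_-(x)+Cx^{-3}\quad\textrm{and}\quad K^\circ f_+(x)\geq f_+(x)-Cx^{-3}.
$$
\end{lemma}

\noindent\textbf{Proof:} By (\ref{eq:jump}) and (\ref{eq:growth}), $Kf_-$ is finite everywhere, so only large $x$ need be considered. Put $w=x^{3/4}$. We may assume that $f_\pm'/f_\pm\leq x^{-1/2}$ on $[x/2,\infty)$, so that
\begin{equation}\label{eq:ratio}
e^{-|u|/\sqrt x}\leq f_\pm(x+u)/f_\pm(x)\leq e^{|u|/\sqrt x},\qquad u\geq-x/2.
\end{equation}
For $k\geq w$ we have $k/(4x+2k)\geq x^{-1/4}/6$. By (\ref{eq:jump}), (\ref{eq:growth}), (\ref{eq:ratio}) and the monotonicity of $f_-$,
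\begin{align*}
Kf_-(x)-K^\circ f_-(x)&\leq2f_-(x)\sum_{k\geq w}\exp\big(kx^{-1/2}-kx^{-1/4}/6\big)\\
&\leq Cx^{1/4}e^{-\sqrt x/7}f_-(x)\leq Cx^{-3}.
\end{align*}
It remains to estimate $K^\circ f_\pm$. The events $B_\pm=\{D\leq2x\mp w,\ |\Delta|<w\}$ satisfy
$$
B_+\subset\{L<x,\ |\Delta|<w\}\subset B_-.
$$
Unlike the event between them, they are invariant under $\Delta\mapsto-\Delta$. The linear term in Taylor's formula therefore vanishes, and
\begin{equation}\label{eq:taylor}
\E[f_\pm(x+\Delta);B_\pm]=f_\pm(x)P(B_\pm)
+\E\Big[\Delta^2\!\int_0^1(1-t)(q_\pm f_\pm)(x+t\Delta)\,dt;\,B_\pm\Big].
\end{equation}
Here $P(B_-)\leq1-G(2x+w)$ and, by (\ref{eq:hoeff}), $P(B_+)\geq1-G(2x-w)-2e^{-\sqrt x/4}$.

It also follows from (\ref{eq:hoeff}) that $\E[|\Delta|^3e^{|\Delta|/\sqrt x}\,|\,D=d]\leq Cd^{3/2}$ for $d\leq3x$. Using $e^u\leq1+ue^u$, we get
$$
\E[\Delta^2e^{|\Delta|/\sqrt x};B_-]\leq\mu+Cx^{-1/2}\E[D^{3/2};D\leq3x]\leq\mu(1+C_0\varepsilon(x)).
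$$
Similarly, since $e^{-|\Delta|/\sqrt x}\mathbf{1}\{|\Delta|<w\}\geq1-|\Delta|/\sqrt x$,
$$
\E[\Delta^2e^{-|\Delta|/\sqrt x};B_+]\geq\E[D-Cx^{-1/2}D^{3/2};D\leq x]\geq\mu(1-C_0\varepsilon(x)).
$$
The constant $C_0$ does not depend on $A$, and we take $A=4C_0$. For $|y-x|\leq w$ and $x$ large, we have $4y^{3/4}\geq3w$ and hence
$$
q_-(y)\leq\frac{2G(2x+w)}{\mu(1+2C_0\varepsilon(x))},\qquad
q_+(y)\geq\frac2\mu(1+2C_0\varepsilon(x))G(2x-w).
$$
Combine these bounds with (\ref{eq:ratio}). For $f_-$, the last term of (\ref{eq:taylor}) is at most $f_-(x)G(2x+w)$. For $f_+$, it is at least $f_+(x)G(2x-w)$ as soon as $C_0\varepsilon(x)\leq1/2$. Consequently
$$
K^\circ f_-(x)\leq f_-(x),\qquad K^\circ f_+(x)\geq f_+(x)\big(1-2e^{-\sqrt x/4}\big),
$$
and the lemma follows from (\ref{eq:growth}).\done

\begin{prop}\label{prop:height}
For all integers $x\geq1$ and all real $r\geq x$,
$$
c\,\frac{f_+(x)}{f_+(2r)}\leq P_x(M\geq r)\leq C\,\frac{f_-(x)}{f_-(r)}.
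$$
\end{prop}

\noindent\textbf{Proof:} Write $\sigma=\sigma_r$ and $Y_n=f_-(W_{n\wedge\sigma})\mathbf{1}\{n\wedge\sigma<\tau\}$. Then
$$
\E_x[Y_{n+1}-Y_n]=\E_x[(Kf_--f_-)(W_n);\,n<\sigma\wedge\tau].
$$
Summing, and using Lemma \ref{lem:step} and (\ref{eq:green}), we obtain
$$
f_-(r)P_x(\sigma\leq n,\ \sigma<\tau)\leq\E_x[Y_n]\leq f_-(x)+C\sum_{y\geq1}y^{-2}.
$$
As $f_-(x)\geq1$, the upper bound follows on letting $n\to\infty$.

For the lower bound, replace $f_-$ by $f_+$, and kill the walk also at the first $n$ with $|\Delta_n|\geq W_{n-1}^{3/4}$. The operator is now $K^\circ$, and the same computation gives $\E_x[Y_n]\geq f_+(x)-C_1$. Without long jumps the walk cannot overshoot $2r$, so $Y_n\leq f_+(2r)\mathbf{1}\{n\wedge\sigma<\tau\}$. Since $\tau<\infty$, we find in the limit that
$$
f_+(2r)P_x(M\geq r)\geq f_+(x)-C_1.
$$
This proves the claim for $x\geq x_1:=\lceil2C_1\rceil$. For $x<x_1$, note that with a fixed positive probability the first $x_1$ steps all have $L_i=0$ and $R_i\geq1$. Thus $P_x(M\geq r)\geq cP_{x_1}(M\geq r)\geq c/f_+(2r)$, which suffices.\done

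Finally we relate $f_\pm$ to $h$.

\begin{lemma}\label{lem:compare}
For every $b>1$ there are constants such that $f_+\leq Ch^b$ and $f_-\geq ch^{1/b}$ on $[1,\infty)$. If $\E[D^{7/4}]<\infty$, then $f_+\asymp h\asymp f_-$.
\end{lemma}

\noindent\textbf{Proof:} Let $\beta=b^{1/3}$. For large $x$ we have $q_+(x)\leq\beta q(x/\beta)$ and $q_-(x)\geq q(\beta x)/\beta$. The function $\varphi(x)=h(x/\beta)^b$ satisfies $\varphi''(x)\geq\beta q(x/\beta)\varphi(x)$, and $\varphi(x)=h(\beta x)^{1/b}$ satisfies $\varphi''(x)\leq q(\beta x)\varphi(x)/\beta$. The first claim now follows from Lemma \ref{lem:ode}(iii) and the monotonicity of $h$.

For the second claim, observe that
$$
|q_\pm(x)-q(x)|\leq C\varepsilon(x)G(2x)+CP(|D-2x|\leq4x^{3/4}).
$$
We have $\varepsilon(x)\leq x^{-1/2}\E[D^{3/2}]$. Moreover, the set $\{x\geq0:|d-2x|\leq4x^{3/4}\}$ lies in $[0,C(1+d)]$ and has measure at most $C(1+d)^{3/4}$. Hence
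$$
\int_0^\infty x|q_\pm(x)-q(x)|\,dx\leq C\big(\E[D^{3/2}]\big)^2+C\E[(1+D)^{7/4}]<\infty,
$$
and Lemma \ref{lem:ode}(i) applies.\done

\section{The moments of the shortest edge}

We can now state the main results on the SPRD-algorithm. Recall $h$ and $\theta$ from (\ref{eq:h}) and (\ref{eq:theta}).

\begin{theorem}\label{th:moments}
Let $F$ have finite mean, and let $j\geq1$ and $\gamma>0$.
\begin{itemize}
\item[\rm(a)] $\E[N_j^\gamma]$ is finite if $\gamma<\theta$ and infinite if $\gamma>\theta$.
\item[\rm(b)] If $\E[D^{7/4}]<\infty$, then $\E[N_j^\gamma]<\infty$ if and only if $\int_1^\infty x^{2\gamma-1}h(x)^{-1}dx<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:tails}
Let $F$ have finite mean.
\begin{itemize}
\item[\rm(a)] If $G(x)=O(x^{-2})$, then, uniformly in $j\geq1$ and $t\geq0$,
$$
P(N_j>t)\asymp\frac{h(j)}{h(j+\sqrt t)}.
$$
\item[\rm(b)] If $\E[D^2]<\infty$, then $P(N_j>t)\asymp j/(j+\sqrt t)$, and so $\E[N_j^{1/2}]=\infty$. If $\E[D^2]=\infty$, then $P(N_j>t)=o(t^{-1/2})$ for each $j$.
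\item[\rm(c)] If $G(x)\asymp x^{-\alpha}$ for large $x$, where $1<\alpha<2$, then for each $j$ and large $n$,
$$
-\log P(N_j>n)\asymp n^{(2-\alpha)/(2+\alpha)}.
$$
\end{itemize}
\end{theorem}

Section 3 describes the height $M$ that the walk reaches, and its lifetime $\tau$ should be comparable to $M^2$. The next lemma expresses this as a pair of good-$\lambda$ inequalities, in the manner of Burkholder (1973).

\begin{lemma}\label{lem:good}
For each $\eta>0$ there is a $\delta\in(0,1)$ such that, for all integers $x,n\geq1$ and all real $r\geq x$,
\begin{align}
P_x(\tau>2n)&\leq\eta P_x(\tau>n)+P_x(M\geq\delta\sqrt n),\label{eq:good1}\\
P_x(M\geq3r)&\leq\eta P_x(M\geq r)+P_x(\tau>\delta r^2)+Ce^{-cr}.\label{eq:good2}
\end{align}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:good}:} If $\tau>2n$ and $M<\delta\sqrt n$, then $n>\delta^{-2}$ and $|W_{2n}-W_n|<\delta\sqrt n$. The last event is independent of $\{\tau>n\}$. By the central limit theorem, its probability is at most $\eta$ for all $n>\delta^{-2}$ if $\delta$ is small. This gives (\ref{eq:good1}).

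Suppose next that $M\geq3r$ and $\tau\leq\delta r^2$. If $W_{\sigma_r}\geq2r$, then some step $i\leq r^2$ has $\Delta_i>r$ and $L_i<r$, which by (\ref{eq:jump}) has probability at most $Ce^{-cr}$. Otherwise the walk rises by more than $r$ within $\delta r^2$ steps after $\sigma_r$. By the strong Markov property and Kolmogorov's inequality, this has probability at most $\mu\delta$ given $\{\sigma_r<\tau\}$. Taking $\delta\leq\eta/\mu$ gives (\ref{eq:good2}).\done

\noindent\textbf{Proof of Theorem \ref{th:moments}:} We first show that $\E_j[\tau^\gamma]<\infty$ if and only if $\E_j[M^{2\gamma}]<\infty$. Put $a_k=2^{k\gamma}P_j(\tau>2^k)$. With $\eta=2^{-\gamma-1}$, inequality (\ref{eq:good1}) yields
\begin{equation}\label{eq:rec}
a_{k+1}\leq\tfrac12a_k+2^{(k+1)\gamma}P_j(M\geq\delta2^{k/2}).
\end{equation}
If $\E_j[M^{2\gamma}]<\infty$, the last term is summable. Iteration then shows that $\sum a_k<\infty$, that is, $\E_j[\tau^\gamma]<\infty$. The converse follows in the same way from (\ref{eq:good2}), with $\eta=9^{-\gamma}/2$ and the sequence $9^{k\gamma}P_j(M\geq3^kj)$.

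By Proposition \ref{prop:height} and Lemma \ref{lem:compare}, for each $b>1$,
\begin{equation}\label{eq:M}
c\,h(2r)^{-b}\leq P_j(M\geq r)\leq C\,h(r)^{-1/b},\qquad r\geq j,
\end{equation}
with constants depending on $j$ and $b$. If $\gamma<\theta$, choose $b>1$ and $\gamma'>\gamma$ with $b\gamma'<\theta$. Then $P_j(M\geq r)=O(r^{-2\gamma'})$, so $\E_j[M^{2\gamma}]<\infty$. Conversely, if this moment is finite, then Markov's inequality and (\ref{eq:M}) give $h(2r)^b\geq cr^{2\gamma}$. Hence $\theta\geq\gamma/b$ for every $b>1$, which proves (a).

If $\E[D^{7/4}]<\infty$, then (\ref{eq:M}) holds with $b=1$. Integrating against $r^{2\gamma-1}$ proves (b).\done

\noindent\textbf{Proof of Theorem \ref{th:tails}:} (a) Lemma \ref{lem:ode}(ii) gives a $\kappa$ with $h'(x)/h(x)\leq\kappa/x$ for all $x>0$. Thus $h(y)\leq(y/x)^\kappa h(x)$ for $y\geq x$. Put $\psi_j(r)=h(j)/h(j+r)$. Since $\E[D^{7/4}]<\infty$, Proposition \ref{prop:height} and Lemma \ref{lem:compare} show that
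$$
P_j(M\geq r)\asymp\psi_j(r)\quad\textrm{uniformly in }j\geq1,\ r\geq0;
$$
for $r<j$ both sides are of order 1.

Let $u_k=P_j(\tau>2^k)/\psi_j(2^{k/2})$. Then $u_0\leq2^\kappa$, and (\ref{eq:good1}) with $\eta=2^{-\kappa/2-1}$ gives $u_{k+1}\leq u_k/2+C$, with $C$ independent of $j$ and $k$. So $u_k$ is uniformly bounded, and the upper bound for all $t$ follows by monotonicity.

For the lower bound, consider a walk started at $y\geq r$. If it is killed by time $t$, then by that time it has either moved a distance $r/2$ or met a vertex of degree larger than $r/2$. Hence
$$
P_y(\tau\leq t)\leq4\mu t/r^2+tG(r/2)\leq C_2t/r^2.
$$
With $r=j+\sqrt{2C_2t}$, the strong Markov property at $\sigma_r$ gives $P_j(\tau>t)\geq P_j(M\geq r)/2\geq c\psi_j(\sqrt t)$.

(b) If $\E[D^2]<\infty$, then $\int_0^\infty yq(y)\,dy<\infty$, and Lemma \ref{lem:ode}(i) with $\tilde p=0$ gives $h(x)\asymp x$. Now apply (a). If $\E[D^2]=\infty$, then $f_-'(x)\geq\int_0^xyq_-(y)\,dy\to\infty$, so $P_j(M\geq r)=o(1/r)$ by Proposition \ref{prop:height}. With $\gamma=1/2$, (\ref{eq:rec}) becomes $a_{k+1}\leq a_k/2+o(1)$, and so $a_k\to0$.

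(c) One direction is Proposition \ref{prop:counter}; let $\nu$ be as defined there. For the other, Lemma \ref{lem:ode}(ii) gives $\log f_+(2r)\leq Cr^{1-\alpha/2}$ for large $r$. Take $r=bn^{2/(2+\alpha)}$ with $b$ fixed. For large $n$, Proposition \ref{prop:height} and Lemma \ref{lem:fast} give
\begin{align*}
P_j(\tau>n)&\geq P_j(\sigma_r<\tau)-P_j(\sigma_r\leq n,\ \sigma_r<\tau)\\
&\geq c\exp\big(-Cb^{1-\alpha/2}n^\nu\big)-\exp\big(-b^2n^\nu/(32\mu)\big).
\end{align*}
If $b$ is large enough, the second term is negligible compared with the first.\done

\noindent\textbf{Example 4.1} Suppose that $x^2G(x)\to a\in[0,\infty]$, so that $x^2q(x)\to a/(2\mu)$. Apply Lemma \ref{lem:ode}(iii) with $\varphi(x)=x^s$, $s>0$. For large $x$, it gives $h(x)\leq Cx^s$ if $s(s-1)>a/(2\mu)$, and $h(x)\geq cx^s$ if $s(s-1)<a/(2\mu)$. Therefore
$$
\theta=\frac{1+\sqrt{1+2a/\mu}}{4}.
$$
The shortest edge has infinite mean if $a<4\mu$ and finite mean if $a>4\mu$.\done

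\noindent\textbf{Example 4.2} For an integer $m\geq1$, let
$$
P(D=k)=\frac{2m(m+1)}{k(k+1)(k+2)},\qquad k\geq m.
$$
This is the limiting degree distribution of the preferential attachment graph with $m$ edges per new vertex; see Bollob\'as et al.\ (2001). Here $\mu=2m$ and $q(x)=(m+1)/(4x^2)+O(x^{-3})$. Put $s=(1+\sqrt{m+2})/2$ and $\tilde p(x)=s(s-1)x^{-2}\mathbf{1}\{x\geq1\}$. Then $f_{\tilde p}(x)=(sx^s+(s-1)x^{1-s})/(2s-1)$ for $x\geq1$, and Lemma \ref{lem:ode}(i) gives $h(x)\asymp x^s$ on $[1,\infty)$. By Theorem \ref{th:tails}(a),
\begin{equation}\label{eq:pa}
P(N_j>t)\asymp\min\{1,(j/\sqrt t)^s\}.
\end{equation}
In particular, the shortest edge has finite mean if and only if $m\geq8$.\done

\section{Moments that no pairing rule makes finite}

We now drop the assumption of finite mean. By a \emph{pairing rule} we mean a possibly randomized perfect matching of the arrows, in which a right-arrow at $u$ is always joined to a left-arrow at some $v>u$. It is \emph{stationary} if the joint law of the edge lengths is translation invariant. We shall only use that the list of edge lengths at vertex $i$ has the same law for all $i$.

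Let $N$ and $T$ be the maximum and the sum of the edge lengths at the origin, and let $U$ be the sum of their square roots. All three are 0 if the origin has no edges.

\begin{theorem}\label{th:rules}
For every $F\neq\delta_0$ and every stationary pairing rule,
$$
\E[N]=\infty,\qquad\E[T^{2/3}]=\infty\qquad\textrm{and}\qquad\E[U]=\infty.
$$
On the other hand, there is an $F$ with finite mean for which the SPRD-algorithm gives
$$
P(N>t)\leq Ct^{-1}\quad\textrm{and}\quad P(T>t)\leq Ct^{-2/3}\quad\textrm{for all }t>0.
$$
\end{theorem}

The statement about $U$ is the direct analogue of the known result for degree one, and we finish its proof with the dominated convergence argument of Holroyd et al.\ (2009, Theorem 2). Since $U\leq D_0\sqrt N$, it implies $\E[N^{1/2}]=\infty$ for bounded degrees. For unbounded degrees, a few vertices can carry most of the long edges, and this is why the exponents become $1$ and $2/3$. The only property of the arrows needed for the first part of the theorem is the following.

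\begin{lemma}\label{lem:anti}
There is a $c>0$ such that the following holds for all large $n$. If $(a_i)$ is a finitely supported real sequence with $|a_i|\geq1$ for at least $n$ indices, then $P(|\sum_ia_i\Delta_i|\geq c\sqrt n)\geq1/24$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:anti}:} Given the degrees, the sum is a weighted sum of independent signs, with variance $V=\sum_ia_i^2D_i$ and fourth moment at most $3V^2$. By the Paley--Zygmund inequality, its square is at least $V/2$ with conditional probability at least $1/12$. For large $n$, the law of large numbers gives $V\geq nP(D\geq1)/2$ with probability at least $1/2$.\done

\noindent\textbf{Proof of Theorem \ref{th:rules}:} Suppose that $\E[N]<\infty$, and let $\Phi_n$ be the number of edges $(u,v)$ with $u\leq n<v$. Vertex $n-k$ contributes to $\Phi_n$ only if it has an edge longer than $k$. Hence, for all $n$ and all $m,y\geq1$,
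$$
P(\Phi_n>y)\leq\sum_{k\geq m}P(N>k)+P(D_1+\cdots+D_m>y).
$$
Choosing first $m$ and then $y$ large, we see that the $\Phi_n$ are almost surely finite and form a tight family. But $\Phi_n-\Phi_0=\Delta_1+\cdots+\Delta_n$, and these sums are not tight by Lemma \ref{lem:anti}. Thus $\E[N]=\infty$.

Next let $g(i)=\max\{n-|i|,0\}$ and $Z_n=\sum_ig(i)\Delta_i$. Write $T_n(i)$ for the sum of $\min\{\ell,n\}$ over the lengths $\ell$ of the edges at vertex $i$. An edge $(u,v)$ contributes $g(u)-g(v)$ to $Z_n$. This is at most $\min\{v-u,n\}$ in absolute value, and it vanishes unless an endpoint lies in $(-n,n)$. Therefore $|Z_n|\leq\sum_{|i|<n}T_n(i)$. Lemma \ref{lem:anti} with $a_i=2g(i)/n$, together with the subadditivity of $z\mapsto\min\{1,z\}$, now gives, for large $n$,
\begin{equation}\label{eq:tent}
c\leq\E\big[\min\{1,n^{-3/2}|Z_n|\}\big]\leq2\,\E\big[\min\{n,T_n(0)/\sqrt n\}\big].
\end{equation}
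The variable in the last expectation tends to 0 almost surely. It is at most $n^{1/3}(T/\sqrt n)^{2/3}=T^{2/3}$. It is also at most $U$, because $\min\{\ell,n\}\leq\sqrt{\ell n}$. If either $T^{2/3}$ or $U$ were integrable, dominated convergence would contradict (\ref{eq:tent}).

For the last claim, take $F$ from Example 4.2 with $m=23$, so that $s=3$. The longest edge at the origin is formed by its last right-arrow or its last left-arrow. By Lemma \ref{lem:bracket} and (\ref{eq:pa}),
$$
P(N>t\,|\,D_0=d)\leq C\min\{1,(d/\sqrt t)^3\}.
$$
Since $G(x)\leq Cx^{-2}$, we have for each fixed $p>2$ and all $y>0$,
$$
\E\big[\min\{1,(D/y)^p\}\big]=\int_0^ypx^{p-1}y^{-p}G(x)\,dx\leq Cy^{-2}.
$$
Taking $p=3$ and $y=\sqrt t$ gives $P(N>t)\leq C/t$. Finally, $T\leq D_0N$, so
$$
P(T>t)\leq C\,\E\big[\min\{1,(D/t^{1/3})^{9/2}\}\big]\leq Ct^{-2/3},
$$
as required.\done

The exponents $1$ and $2/3$ are thus the best that hold for all $F$. We have not determined the best exponents attainable by a pairing rule for a given unbounded $F$ in general. For the SPRD-algorithm, we have not decided whether $\E[N_j^\theta]$ is finite when $\theta<\infty$ and $\E[D^{7/4}]=\infty$.

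\section*{References}

\noindent Alsmeyer, G., Iksanov, A. and Meiners, M. (2015), Power and exponential moments of the number of visits and related quantities for perturbed random walks, \emph{J. Theoret. Probab.} \textbf{28}, 1-40.\medskip

\noindent Aspandiiarov, S., Iasnogorodski, R. and Menshikov, M. (1996), Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant, \emph{Ann. Probab.} \textbf{24}, 932-960.\medskip

\noindent Bollob\'as, B., Riordan, O., Spencer, J. and Tusn\'ady, G. (2001), The degree sequence of a scale-free random graph process, \emph{Rand. Struct. Alg.} \textbf{18}, 279-290.\medskip

\noindent Burkholder, D.L. (1973), Distribution function inequalities for martingales, \emph{Ann. Probab.} \textbf{1}, 19-42.\medskip

\noindent Deijfen, M. and Jonasson, J. (2006), Stationary random graphs on $\mathbb{Z}$ with prescribed iid degrees and finite mean connections, \emph{Electron. Commun. Probab.} \textbf{11}, 336-346.\medskip

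\noindent Deijfen, M. and Meester, R. (2006), Generating stationary random graphs on $\mathbb{Z}$ with prescribed i.i.d.\ degrees, \emph{Adv. Appl. Probab.} \textbf{38}, 287-298; arXiv:1509.06989.\medskip

\noindent Hitczenko, P. and Weso{\l}owski, J. (2011), Renorming divergent perpetuities, \emph{Bernoulli} \textbf{17}, 880-894.\medskip

\noindent Holroyd, A.E., Pemantle, R., Peres, Y. and Schramm, O. (2009), Poisson matching, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45}, 266-287.\medskip

\noindent Holroyd, A.E. and Peres, Y. (2005), Extra heads and invariant allocations, \emph{Ann. Probab.} \textbf{33}, 31-52.\medskip

\noindent Iksanov, A. and Pilipenko, A. (2014), On the maximum of a perturbed random walk, \emph{Statist. Probab. Lett.} \textbf{92}, 168-172.\medskip

\noindent Liggett, T.M. (2002), Tagged particle distributions or how to choose a head at random, in \emph{In and Out of Equilibrium}, Birkh\"auser, pp 133-162.\medskip

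\noindent Meshalkin, L.D. (1959), A case of isomorphism of Bernoulli schemes, \emph{Dokl. Akad. Nauk SSSR} \textbf{128}, 41-44.\medskip

\noindent Spitzer, F. (1976), \emph{Principles of Random Walk}, 2nd edition, Springer.\medskip

\noindent Wang, Y. (2014), Convergence to the maximum process of a fractional Brownian motion with shot noise, \emph{Statist. Probab. Lett.} \textbf{90}, 33-41.

\end{document}
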